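\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divisor}{div}
\newcommand*{\calO}{\mathcal{O}}
\newcommand*{\Z}{\mathbf{Z}}
\newcommand*{\Fp}{\mathbf{F}_p}
\newcommand{\Ga}{{\mathbf{G}}_{\rm{a}}}
\newcommand{\Gm}{{\mathbf{G}}_{\rm{m}}}
\newcommand{\kper}{k_{\rm{per}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{LINE BUNDLES ON LINEAR ALGEBRAIC GROUPS OVER FINITELY GENERATED FIELDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

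\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rosengarten's theorem that a connected linear algebraic group over a global function field carries only finitely many translation-invariant line bundles. The proof shows that the entire Picard group is finite, and that this is so over every finitely generated field. In place of arithmetic duality, we use logarithmic derivatives on a model of the group over the prime field.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a connected linear algebraic group $G$ over a field $k$, with group law $m: G \times G \rightarrow G$ and projections $\pi_1, \pi_2: G \times G \rightarrow G$. A line bundle $\mathscr{L}$ on $G$ is called {\em translation-invariant} when $m^*\mathscr{L} \simeq \pi_1^*\mathscr{L} \otimes \pi_2^*\mathscr{L}$. The classes of such bundles form a subgroup
\[
\Ext^1(G, \Gm) \subset \Pic(G).
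\]
Both groups are finite when $k$ is perfect, but both can be infinite when $k$ is a local function field or an imperfect separably closed field \cite[Prop.\,5.9]{rostrans}. For global function fields, Rosengarten established the following result.

\begin{theorem}[{\cite[Thm.\,1.1]{rostrans}}]
\label{extfinite}
The group $\Ext^1(G, \Gm)$ is finite for every connected linear algebraic group $G$ over a global function field.
\end{theorem}

The proof in \cite{rostrans} uses an exact sequence of Ext groups to reduce to perfect groups, tori, and forms of $\Ga$. The first two cases rest on an argument of Gabber about unirational groups. The third rests on Tate duality for positive-dimensional groups \cite{rostate} and on a finiteness theorem of Oesterl\'e \cite{oesterle}. Our aim is to give a proof that needs none of these. It makes no use of translation-invariance either, and so it yields a stronger statement.

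\begin{theorem}
\label{picfinite}
Let $k$ be a field that is finitely generated over its prime field, and let $G$ be a connected linear algebraic $k$-group. Then $\Pic(G)$ is finite.
\end{theorem}

Theorem \ref{extfinite} is an immediate consequence, since global function fields are finitely generated. Apart from textbook algebraic geometry, we quote only two classical facts. Both concern perfect fields, and both also serve as background in \cite{rostrans}.

\begin{theorem}
\label{classical}
Let $H$ be a connected linear algebraic group over a field $F$.
\begin{itemize}
\item[(i)] If $F$ is perfect, then $\Pic(H)$ is finite {\rm \cite[\S6]{sansuc}}.
\item[(ii)] If $F$ is algebraically closed, then $H$ is a rational variety {\rm \cite[14.14 and the remark following it]{borel}}.
\end{itemize}
\end{theorem}

These facts reduce Theorem \ref{picfinite} to the finiteness of the $p$-torsion in $\Pic(G)$, where $p = {\rm{char}}(k) > 0$ (\S\ref{sectionreduction}). The main point is then to work over $\Fp$ rather than over $k$. On a smooth affine variety over $\Fp$, a $p$-torsion divisor class has the form $\frac{1}{p}\divisor(f)$, and it is determined by the logarithmic derivatives of $f$. These have poles bounded independently of $f$, so they lie in a finite-dimensional vector space over $\Fp$, which is a finite set (\S\ref{sectionfinitefield}). Finally, the identity section allows us to embed $\Pic(G)$ in the Picard group of such a variety (\S\ref{sectionmain}).

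The techniques are old, and what we contribute is the observation that they suffice. The study of $p$-torsion divisor classes by logarithmic derivatives is due to Cartier \cite{cartier} and Serre \cite{serre}, and was developed for normal domains by Samuel \cite{samuel}. The conclusion of \S\ref{sectionreduction} is contained in \cite[Thm.\,2(ii)]{rosaffine}, where it is deduced from Gabber's theorem; our direct proof follows the way in which Brion bounds the exponent of $\Pic(G)$ in \cite[\S2.1]{brion}. The conclusion of \S\ref{sectionfinitefield} is a special case of Roquette's theorem that a normal scheme of finite type over $\Z$ has finitely generated divisor class group (\cite{roquette}; see also \cite{kahn}, and \cite{gjrw} for Picard groups over finitely generated fields). In fact, Theorem \ref{picfinite} also follows by combining Roquette's theorem with the fact that $\Pic(G)$ is torsion, although we have not seen this recorded. That route passes through the Picard variety and the N\'eron--Severi theorem, and we do not use it.

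\medskip

\noindent {\bf Notation and Conventions.} Linear algebraic groups are smooth and affine by definition. A {\em variety} is an integral separated scheme of finite type over a field. We write $\kper$ for the perfect closure of $k$, and $A[n]$ for the $n$-torsion in an abelian group $A$. If $P$ is a prime divisor on a normal variety, then $\calO_P$ is the local ring at its generic point and $v_P$ is the associated valuation, with $v_P(0) = \infty$. On a smooth variety we identify the Picard group with the group of Weil divisor classes.

\section{Reduction to $p$-torsion}
\label{sectionreduction}

The result of this section holds over every field of positive characteristic.

\begin{proposition}
\label{reduction}
Let $G$ be a connected linear algebraic group over a field $k$ of characteristic $p > 0$. If $\Pic(G)[p]$ is finite, then so is $\Pic(G)$.
\end{proposition}

\begin{proof}
We first recall that, for a finite extension $L/k$ of degree $d$,
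\begin{equation}
\label{degreekills}
d \cdot \ker\left(\Pic(G) \longrightarrow \Pic(G_L)\right) = 0.
\end{equation}
Indeed, pushing forward a trivialization of $\mathscr{L}_L$ gives $\mathscr{L}^{\oplus d} \simeq \calO_G^{\oplus d}$, and taking determinants gives $\mathscr{L}^{\otimes d} \simeq \calO_G$.

Let $N$ be the kernel of $\Pic(G) \rightarrow \Pic(G_{\kper})$. It has finite index in $\Pic(G)$ by Theorem \ref{classical}(i), so we must show that $N$ is finite. Each element of $N$ becomes trivial over a finite purely inseparable extension of $k$, hence has $p$-power order by (\ref{degreekills}).

By Theorem \ref{classical}(ii), there is a finite extension $L/k$ such that $G_L$ has a dense open subscheme $V$ that is isomorphic to an open subscheme of an affine space. Since $\Pic(V) = 0$, the group $\Pic(G_L)$ is generated by the finitely many prime divisors contained in $G_L - V$. The image of $N$ in $\Pic(G_L)$ is thus finitely generated and torsion, hence finite. Together with (\ref{degreekills}), this shows that $N$ has finite exponent, so $N = N[p^n]$ for some $n$. Now $N[p]$ is finite by hypothesis, and the exact sequences
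\[
0 \longrightarrow N[p] \longrightarrow N[p^{j+1}] \stackrel{p}{\longrightarrow} N[p^j]
\]
show by induction on $j$ that $N[p^n]$ is finite.
\end{proof}

\section{Varieties over $\Fp$}
\label{sectionfinitefield}

In this section we bound the $p$-torsion in the Picard group of a smooth affine variety over $\Fp$. We need to know that a derivation can only introduce poles of bounded order.

\begin{lemma}
\label{boundedpoles}
Let $W$ be a normal variety over $\Fp$ with function field $K$, and let $\partial: K \rightarrow K$ be a derivation. There is a Weil divisor $E = \sum n_P P$ on $W$ such that $v_P(\partial u) \geq -n_P$ for every prime divisor $P$ and every $u \in \calO_P$.
\end{lemma}

\begin{proof}
Cover $W$ by finitely many nonempty affine opens, and let $T \subset K$ be the union of finite sets of $\Fp$-algebra generators for their coordinate rings. Choose $E$ so that $\divisor(\partial y) + E \geq 0$ for all $y \in T$ with $\partial y \neq 0$. Each $\calO_P$ is a localization of one of these coordinate rings, so the product and quotient rules give $\partial(\calO_P) \subset \sum_{y \in T} \calO_P \cdot \partial y$.
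\end{proof}

\begin{proposition}
\label{ptorsion}
If $X$ is a smooth affine variety over $\Fp$, then $\Pic(X)[p]$ is finite.
\end{proposition}

\begin{proof}
Let $K$ be the function field of $X$, and set
\[
\Sigma := \{ f \in K^{\times} \mid p \mbox{ divides } v_P(f) \mbox{ for every prime divisor } P \mbox{ of } X \}.
\]
Sending $f$ to the class of $\frac{1}{p}\divisor(f)$ defines a surjection $\Sigma/(K^{\times})^p \rightarrow \Pic(X)[p]$. We will show that $\Sigma/(K^{\times})^p$ is finite.

Let $x_1, \dots, x_r$ be a minimal set of generators of the finite extension $K/K^p$. Every element of $K$ is uniquely a polynomial in the $x_i$, of degree $< p$ in each, with coefficients in $K^p$. The partial derivatives $\partial_i := \partial/\partial x_i$ are therefore derivations of $K$ whose common kernel is $K^p$. It follows that
\[
f \longmapsto \left( \frac{\partial_1 f}{f}, \dots, \frac{\partial_r f}{f} \right)
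\]
is an injective homomorphism $K^{\times}/(K^{\times})^p \rightarrow K^{\oplus r}$. So it is enough to prove that, for each derivation $\partial$ of $K$, the set $\{\partial f/f \mid f \in \Sigma\}$ is finite.

Let $W$ be the normalization of a projective closure of $X$. This is a normal projective variety containing $X$ as a dense open subscheme. Let $Z$ be the sum of the finitely many prime divisors of $W$ that do not meet $X$, and let $E = \sum n_P P$ be as in Lemma \ref{boundedpoles}. Given $f \in \Sigma$ and a prime divisor $P$ of $W$, write $f = ut^a$ with $u \in \calO_P^{\times}$, $t$ a uniformizer of $\calO_P$, and $a = v_P(f)$. Then
\[
\frac{\partial f}{f} = \frac{\partial u}{u} + a\,\frac{\partial t}{t}.
\]
The first term on the right has valuation at least $-n_P$, and the second has valuation at least $-n_P - 1$. If $P$ meets $X$, then $p$ divides $a$, and the second term vanishes. Therefore
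\[
\partial f/f \in {\rm{H}}^0(W, \calO_W(E + Z)) \qquad \mbox{for all } f \in \Sigma.
\]
The sheaf $\calO_W(E + Z)$ is coherent and $W$ is projective, so this space is finite-dimensional over $\Fp$ \cite[II, Thm.\,5.19]{hartshorne}. It is therefore finite.
\end{proof}

\section{Finiteness of $\Pic(G)$ over finitely generated fields}
\label{sectionmain}

We now complete the proofs of Theorems \ref{extfinite} and \ref{picfinite}. The passage from $k$ to $\Fp$ is provided by the following lemma.

\begin{lemma}
\label{model}
Let $k$ be a finitely generated field of characteristic $p > 0$, and let $Y$ be a smooth, affine, geometrically integral $k$-variety with a $k$-point. Then $\Pic(Y)$ is isomorphic to a subgroup of $\Pic(X)$ for some smooth affine variety $X$ over $\Fp$.
\end{lemma}

\begin{proof}
Choose a smooth affine $\Fp$-variety $S$ with function field $k$. After shrinking $S$, we may spread out $Y$ and its $k$-point to a smooth affine morphism $\pi: X \rightarrow S$ with geometrically integral fibers and a section $e: S \rightarrow X$ \cite[\S8, Thm.\,9.7.7, Prop.\,17.7.8]{ega}. For every integral closed subscheme $Q \subset S$, the scheme $\pi^{-1}(Q)$ is flat over $Q$ with integral generic fiber, hence is integral. In particular, $X$ is a smooth affine variety over $\Fp$. We claim that restriction to the generic fiber gives an isomorphism
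\[
\ker\left(e^*: \Pic(X) \longrightarrow \Pic(S)\right) \stackrel{\sim}{\longrightarrow} \Pic(Y).
\]

For surjectivity, take closures of divisors to extend a given line bundle on $Y$ to a line bundle $\mathscr{M}$ on $X$. Then $\mathscr{M} \otimes \pi^*e^*\mathscr{M}^{-1}$ is an extension that is killed by $e^*$.

For injectivity, suppose that $\mathscr{M}|_Y$ and $e^*\mathscr{M}$ are trivial. Then $\mathscr{M} \simeq \calO_X(D)$ for a divisor $D$ whose support does not meet $Y$. Each component $P$ of $D$ fails to dominate $S$, so it lies in $\pi^{-1}(Q)$ for some prime divisor $Q$ of $S$. As $\pi^{-1}(Q)$ is integral and is not all of $X$, we have $P = \pi^*Q$ as divisors. Hence $\mathscr{M} \simeq \pi^*\mathscr{N}$ for some line bundle $\mathscr{N}$ on $S$, and $\mathscr{N} \simeq e^*\mathscr{M}$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorems $\ref{extfinite}$ and $\ref{picfinite}$]
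In characteristic $0$, Theorem \ref{picfinite} is a case of Theorem \ref{classical}(i). Suppose that ${\rm{char}}(k) = p > 0$. A smooth connected $k$-group is geometrically integral and has a $k$-point, so Lemma \ref{model} applies to $G$. By Proposition \ref{ptorsion}, therefore, $\Pic(G)[p]$ is finite. By Proposition \ref{reduction}, $\Pic(G)$ is finite, and hence so is its subgroup $\Ext^1(G, \Gm)$.
\end{proof}

\section{An example with a form of $\Ga$}

We close by illustrating the change of ground field on which the proof is based. Nothing above depends on this section.

\begin{example}
Let $k = \Fp(t)$, and let $U \subset \Ga^2$ be the form of $\Ga$ defined by $y^p = x + tx^p$. In the proof of Lemma \ref{model} we may take $S = \Spec \Fp[t]$ and
\[
X = \Spec \Fp[t, x, y]/(y^p - x - tx^p).
\]
Since $\Pic(S) = 0$, we get $\Pic(U) = \Pic(X)$. Where $x$ is invertible we can solve for $t$, so this locus is $\Spec \Fp[x^{\pm 1}, y]$. Its Picard group is trivial, and its units are the constant multiples of powers of $x$. Its complement is the prime divisor $P = \{x = y = 0\}$, and $\divisor(x) = pP$. Thus $\Pic(U) \simeq \Z/p\Z$.

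For $p > 2$, the same equation over $\Fp((t))$ defines a group with infinite Picard group \cite[Ex.\,5.8, Prop.\,5.9]{rostrans}. So the hypothesis on $k$ cannot be dropped from Theorem \ref{picfinite}.
\end{example}

\end{document}
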